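\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage[a4paper]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Cl}{Cl}
\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathcal U}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\Q}{\mathcal Q}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\mm}{\mathfrak m}
\newcommand{\RG}{\mathrm R\Gamma}
\renewcommand{\phi}{\varphi}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
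\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[The equivariant $p$-adic Artin conjecture and $\mu=0$]
{The equivariant $p$-adic Artin conjecture\\ and Iwasawa's $\mu$-invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime. We prove that Iwasawa's conjecture $\mu=0$ for CM fields is equivalent to a weak form of Forr\'as's equivariant $p$-adic Artin conjecture: after smoothing at a suitable place, every equivariant $p$-adic Artin $L$-function is the reduced norm of an element of the Iwasawa algebra with sufficiently large coefficients. We also show unconditionally that the conjecture fails for prescribed smoothing sets, even if elements are replaced by matrices of any fixed size. The main tool is that modulo $p$, the Deligne--Ribet measure is a generic determinant in tamely ramified directions.
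\end{abstract}

\maketitle

\section*{Introduction}

Let $p$ be an odd prime and $K$ a totally real number field. Brauer induction expresses the $p$-adic $L$-function of a totally even Artin character of $K$ as a quotient of power series. Greenberg's $p$-adic Artin conjecture predicted that no denominator is really present, apart from the pole caused by the trivial character. This is known by work of Greenberg \cite{Gre}, Wiles \cite{Wil} and Ritter--Weiss \cite{RW04}. One may also ask whether these power series are nonzero modulo a prime above $p$. This amounts to Iwasawa's conjecture $\mu=0$ for CM fields, which Ferrero and Washington \cite{FW} proved for abelian fields and which is open in general. The first question concerns denominators and the second concerns numerators. We show that in the equivariant setting they become the same question.

Call an extension $\LL/K$ \emph{admissible} if it is Galois, totally real, and finite over the cyclotomic $\ZZ_p$-extension $K_\infty$. Put $\G=\Gal(\LL/K)$ and $H=\Gal(\LL/K_\infty)$. Let $\Q(\G)$ be the total ring of quotients of $\Lambda(\G)=\ZZ_p\llbracket\G\rrbracket$. Throughout, $S$ is a finite set of places of $K$ containing the infinite and the ramified ones, and $T$ is a finite nonempty set of places outside $S$. Ritter and Weiss assembled the $p$-adic $L$-functions of all characters of $\G$ into a central unit $\Phi_S$ of $\Q(\G)$. Its smoothed version is
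\[
\Phi_S^T=\Phi_S^T(\LL/K)=\Phi_S\cdot\prod_{v\in T}\nr(1-\sigma_v),
\]
where $\sigma_v$ is a Frobenius element and $\nr$ is the reduced norm. The equivariant main conjecture implies that $\Phi_S^T$ is the reduced norm of a square matrix over $\Lambda(\G)$, with no control on its size. Generalising a question of Nichifor and Palvannan \cite{NP}, Forr\'as asked for size one.

\begin{conjecture*}[equivariant $p$-adic Artin conjecture \cite{For24}]
The element $\Phi_S^T$ lies in $\nr(\mathfrak M)$ for every order $\mathfrak M$ in $\Q(\G)$ containing $\Lambda(\G)$. Equivalently, $\Phi_S^T\in\nr(\Lambda(\G))$.
\end{conjecture*}

Forr\'as deduced the case of maximal orders from the main conjecture \cite{For24}, and later that of graduated orders \cite{For25}. For $\Lambda(\G)$ itself, he proved the conjecture when the commutator subgroup of $\G$ has order prime to $p$. The hypothesis $\mu=0$ enters these results only as a way to know the main conjecture, through the theorems of Ritter--Weiss \cite{RW11} and Kakde \cite{Kak}. Johnston and Nickel \cite{JN} have removed it from the main conjecture when $\G$ has an abelian Sylow $p$-subgroup. One might therefore expect it to be dispensable for questions of integrality.

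\subsection*{Main result}
Our main result shows that it is not. We write $\Lambda^\OO(\G)=\OO\llbracket\G\rrbracket$, where $\OO$ is the ring of integers of a finite extension of $\QQ_p$, and $\QQ_n$ for the $n$th layer of $\QQ_\infty/\QQ$.

\begin{thmA}
For an odd prime $p$, the following are equivalent.
\begin{enumerate}
\item The $\mu$-invariant of the cyclotomic $\ZZ_p$-extension of every CM field vanishes.
\item For every admissible $\LL/K$ and every $S$, there is a set of places $v$ of positive density such that $\Phi_S^{\{v\}}\in\nr(\Lambda^\OO(\G))$, where $\OO=\ZZ_p[\mu_{\#H}]$.
\item For every admissible $\LL/K$ and every $S$, there is a $T$ such that $\Phi_S^T\in\nr(M_2(\Lambda(\G)))$.
\item There is an $m\ge1$ such that for every $n$ and every admissible $\LL/\QQ_n$, one has $\Phi_S^T\in\nr(M_m(\Lambda^\OO(\G)))$ for some $S$, $T$ and $\OO$.
\end{enumerate}
\end{thmA}

The central implication is (iv)$\Rightarrow$(i): any uniform bound on the size of the matrix forces $\mu=0$, however much smoothing is allowed. Both directions are proved one field at a time, in Theorems~\ref{thm:positive} and~\ref{thm:converse}.

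The proof of (iv)$\Rightarrow$(i) has three steps. Suppose that the Iwasawa module of a totally real field $F$ has rank $r>0$ modulo $p$. First, we show that in suitable tamely ramified directions, and to any prescribed order, the Deligne--Ribet measure of $F$ is the determinant of a generic $r\times r$ matrix (Theorem~\ref{thm:generic}). Second, an $m\times m$ matrix over a subfield $K$ would write this measure as a determinant of size $m[F:K]$. Going up the cyclotomic tower makes $r$ larger than this number. Third, the generic determinant is the determinant of a smaller matrix only in a trivial way, which we exclude by the Ferrero--Washington theorem. The argument uses the main conjecture only for abelian extensions, where it is known without assuming $\mu=0$.

We do not decide whether the equivalent statements are true. In (ii) one can take $\OO=\ZZ_p$ whenever no simple component of $\Q(\G)$ is a noncommutative skew field. We do not know whether this is always possible.

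\subsection*{Special case: abelian Sylow subgroups}
The same method, applied at a closed point instead of the generic point modulo $p$, shows that the freedom to choose $T$ is necessary.

\begin{thmB}
For every odd prime $p$ and every $m\ge1$, there are a cyclic field $K$ of degree $p$, an admissible extension $\LL/K$ whose Galois group has an abelian Sylow $p$-subgroup of index $4$, a set $S$, and a set $\mathcal T$ of places of $K$ of density $1/4$ such that
\[
\Phi_S^T\notin\nr(M_m(\Lambda^\OO(\G)))\qquad\text{for all $T\subset\mathcal T$ and all $\OO$.}
\]
\end{thmB}

For these extensions the main conjecture holds, and so does the equivariant $p$-adic Artin conjecture for maximal orders.

\subsection*{Related work}
Our auxiliary primes are the silent primes of Mazur and Rubin \cite{MR}. Treating tame characters as variables of a $p$-adic $L$-function is the viewpoint of Kriz and Nordentoft \cite{KN}, and Kumar \cite{Kum} proves a main conjecture for class groups in that setting. That derivatives of a Selmer complex are cup products is well known \cite{Nek,LLSWW}. Ray and Sujatha \cite{RS} give a cohomological criterion for the vanishing of $\mu$-invariants of fine Selmer groups in terms of Massey products. Comparing singular loci of determinants is an idea from algebraic complexity theory \cite{vzG}. The approximation argument in Section~\ref{sec:positive} is modelled on the use of the Eichler condition for orders over number fields.

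\subsection*{Outline}
Section~\ref{sec:prelim} collects facts on orders and determinants. Section~\ref{sec:L} recalls the main conjecture and specialises it to characteristic $p$. In Section~\ref{sec:generic} we prove the generic determinant theorem, and in Section~\ref{sec:obstruction} we turn it into an obstruction to integrality. Section~\ref{sec:positive} treats the case $\mu=0$. Theorems~A and~B are proved in Section~\ref{sec:proofs}.

\subsection*{Notation and conventions}
Modules are left modules, and matrices act on row vectors. The Galois group of the maximal extension of $K$ unramified outside $S$ is $G_{K,S}$. A set of places of $K$ also denotes the set of places above it in any finite extension. Cohomology is continuous cohomology. We write $\mu_n$ for the $n$th roots of unity and $\omega$ for the cyclotomic character modulo $p$. A \emph{coefficient field} is a field $k$ of the form $\FF$ or $\FF((t))$, with $\FF$ finite of characteristic $p$. Results on the cohomology of $\FF((t))$-vector spaces are obtained from those for stable $\FF[[t]]$-lattices by inverting $t$.

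\section{Algebraic preliminaries}\label{sec:prelim}

\subsection{Iwasawa algebras and maximal orders}
Let $\G$ be the Galois group of an admissible extension. Fix a central open subgroup $\Gamma_0\simeq\ZZ_p$ and put $\Lambda_0=\Lambda(\Gamma_0)$. Orders are $\Lambda_0$-orders, and the subscript $(p)$ denotes localisation at the prime $p\Lambda_0$. Let $\Q^\OO(\G)$ be the total ring of quotients of $\Lambda^\OO(\G)$.

\begin{lemma}\label{lem:orders}
Suppose that $\OO=\ZZ_p$ or $\mu_{\#H}\subset\OO$, and let $\mathfrak M\supseteq\Lambda^\OO(\G)$ be a maximal order.
\begin{enumerate}
\item We have $\mathfrak M[1/p]=\Lambda^\OO(\G)[1/p]$.
\item There is an isomorphism $\Q^\OO(\G)\simeq\bigoplus_iM_{n_i}(D_i)$ taking $\mathfrak M$ to $\bigoplus_iM_{n_i}(\Omega_i)$, where $\Omega_i$ is a maximal order in the skew field $D_i$. If $\mu_{\#H}\subset\OO$, all $D_i$ are commutative.
\item Every matrix in $M_n(\mathfrak M)\cap\GL_n(\Q^\OO(\G))$ has the same class in $K_1(\Q^\OO(\G))$ as some element of $\mathfrak M\cap\Q^\OO(\G)^\times$.
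\end{enumerate}
\end{lemma}

\begin{proof}
Write $x\in\mathfrak M$ as $\sum x_gg$, where $g$ runs through representatives of $\G/\Gamma_0$ and $x_g\in\Frac\OO\llbracket\Gamma_0\rrbracket$. The trace of $xg^{-1}$ in the regular representation is $(\G:\Gamma_0)x_g$, and it is integral. This proves (i).

For $\OO=\ZZ_p$, parts (ii) and (iii) are Forr\'as's description of maximal orders and his dimension reduction \cite[Corollary~7.6, Proposition~6.2]{For24}. If $\mu_{\#H}\subset\OO$, the Wedderburn decomposition in \cite{ForW} gives $\Omega_i\simeq\OO[[X]]$. A maximal order in $M_{n_i}(D_i)$ is then the endomorphism ring of a reflexive $\Omega_i$-module, and such modules are free. This gives (ii). For (iii), take in each component the diagonal matrix with entries $d,1,\ldots,1$, where $d$ is the determinant.
\end{proof}

\subsection{The generic determinant}
Let $I_j(Z)$ be the ideal generated by the $j\times j$ minors of a matrix $Z$. We use two classical facts \cite[(2.1), (2.5), (2.11)]{BV}. If $Z$ is an $s\times s$ matrix over a noetherian ring and $I_{s-1}(Z)$ is a proper ideal, then it has height at most $4$. If $X=(x_{ij})$ is an $r\times r$ matrix of indeterminates over a field $k$, with $r\ge2$, then $I_{r-1}(X)$ is a prime of height $4$ in $k[x_{ij}]$. Being homogeneous, it remains a prime of height $4$ in $k[[x_{ij}]]$.

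\begin{proposition}\label{prop:rigid}
For all integers $r>s\ge1$ there is an $N\ge2$ with the following property. Let $k$ be a field, let $X=(x_{ij})$ be the generic $r\times r$ matrix, and let $\mm$ be the maximal ideal of $R=k[[x_{ij}]]$. Suppose that $Z\in M_s(R/\mm^N)$ and that $\det Z$ is a unit multiple of $\det X$. Then the reduction of $Z$ modulo $\mm$ has rank $s-1$.
\end{proposition}

\begin{proof}
The rank is at most $s-1$ because $\det X\in\mm$. By scaling a row we may assume that the unit is $1$. Suppose that for each $N$ there are a field $k_N$ and such a matrix $Z_N$ whose reduction has rank at most $s-2$. Lift $Z_N$ to $k_N[[x_{ij}]]$, and let $k$ be a nonprincipal ultraproduct of the $k_N$. Coefficient by coefficient, the $Z_N$ define a matrix $Z\in M_s(k[[x_{ij}]])$. Each coefficient of a determinant is a polynomial in finitely many coefficients of the entries. Hence $\det Z=\det X$, and the reduction of $Z$ has rank at most $s-2$.

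The rank condition says that $I_{s-1}(Z)$ is a proper ideal, so it lies in a prime $\mathfrak p$ of height at most $4$. Differentiating $\det X=\det Z$ with respect to each $x_{ij}$ gives
\[
I_{r-1}(X)\subseteq I_{s-1}(Z)\subseteq\mathfrak p.
\]
The first ideal is a prime of height $4$, so the three ideals are equal. Thus $I_{r-1}(X)$ has $s^2$ generators. But the $r^2$ minors defining it are linearly independent forms of the same degree, so it needs $r^2$ generators. This contradicts $r>s$.
\end{proof}

\section{Equivariant $p$-adic Artin $L$-functions and main conjectures}\label{sec:L}

\subsection{Change of fields}
For the construction of $\Phi_S$ we refer to \cite[\S\S3--4]{RW04} and \cite[\S2]{For24}. We need its behaviour under inflation and induction in the following form.

\begin{lemma}\label{lem:functorial}
Let $a\in M_m(\Lambda^\OO(\G))$ satisfy $\nr(a)=\Phi_S^T(\LL/K)$.
\begin{enumerate}
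\item If $\LL'/K$ is an abelian admissible subextension, then the image of $a$ in $M_m(\Lambda^\OO(\Gal(\LL'/K)))$ has determinant $\Phi_S^T(\LL'/K)$.
\item Let $\U=\Gal(\LL/F)$ be an abelian open subgroup of $\G$. Then right multiplication by $a$ on the free $\Lambda^\OO(\U)$-module $\Lambda^\OO(\G)^m$ has determinant $\Phi_S^T(\LL/F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Ritter and Weiss identify central units of $\Q(\G)$ with certain functions on characters. Under the reduced norm, projection and restriction of scalars on $K_1$ correspond to inflation and induction of characters \cite[Lemma~9]{RW04}. This is unaffected by extending the coefficients to $\OO$. The function corresponding to $\Phi_S$ is compatible with inflation and induction \cite[Proposition~12]{RW04}. For the smoothing factors, (i) is clear. For (ii), decompose $\U\backslash\G$ into orbits under $\sigma_v$. This shows that $1-\sigma_v$ has determinant $\prod_{w\mid v}(1-\sigma_w)$ over $\Lambda(\U)$, where $w$ runs through the places of $F$ above $v$.
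\end{proof}

\subsection{The main conjecture}
Let $X_S$ be the Galois group of the maximal abelian pro-$p$ extension of $\LL$ unramified outside $S$. It is a torsion $\Lambda_0$-module. We say that $\LL$ satisfies the \emph{$\mu=0$ hypothesis} if $X_S$ is finitely generated over $\ZZ_p$. This does not depend on $S$, and it passes to admissible subextensions. If $E$ is a CM field containing $\mu_p$, then $E_\infty^+$ satisfies the hypothesis if and only if the classical $\mu$-invariant of $E_\infty/E$ vanishes; see \cite[\S11.4]{NSW} and \cite[Chapter~13]{Was}. Vanishing of the classical invariant also passes to subfields. Hence statement (i) of Theorem~A says that every admissible extension satisfies the $\mu=0$ hypothesis.

The complex occurring in the main conjecture is
\[
C_S=\Lambda(\G)\,\widehat\otimes^{\mathbf L}_{\Lambda(G_{K,S})}\,\ZZ_p ,
\]
the Pontryagin dual of $\RG(G_{\LL,S},\QQ_p/\ZZ_p)$. It is perfect, and its Tor-amplitude lies in $[-2,0]$ because $\mathrm{cd}_p\,G_{K,S}\le2$. Its cohomology is $X_S$ in degree $-1$ and $\ZZ_p$ in degree $0$. We normalise $\partial\colon K_1(\Q(\G))\to K_0(\Lambda(\G),\Q(\G))$ so that an integral matrix maps to the class of its cokernel.

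\begin{theorem}\label{thm:MC}
Suppose that $\LL$ satisfies the $\mu=0$ hypothesis, or that $\G$ is abelian. Then there is a $\zeta_S\in K_1(\Q(\G))$ with $\nr(\zeta_S)=\Phi_S$ and $\partial\zeta_S=-[C_S]$.
\end{theorem}

The first case is due to Ritter--Weiss \cite{RW11} and Kakde \cite{Kak}. The second is \cite[Theorem~1.1]{JN}, which builds on \cite{Wil} and \cite{DK}. The following consequence is a variant of the smoothed main conjecture in \cite[\S4]{For24}.

\begin{lemma}\label{lem:matrix}
In either case of Theorem~\ref{thm:MC}, let $v\notin S$. There are a matrix $\alpha\in M_n(\Lambda(\G))$ with $\nr(\alpha)=\Phi_S^{\{v\}}$ and an exact triangle
\[
\bigl[\Lambda(\G)\xrightarrow{1-\sigma_v}\Lambda(\G)\bigr]\longrightarrow C_S\longrightarrow
\bigl[\Lambda(\G)^n\xrightarrow{\ \alpha\ }\Lambda(\G)^n\bigr],
\]
where the first complex lies in degrees $-1,0$ and the last in degrees $-2,-1$. Under the $\mu=0$ hypothesis, $\alpha$ is invertible over $\Lambda(\G)_{(p)}$.
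\end{lemma}

\begin{proof}
The homomorphism $\widehat\ZZ\to G_{K,S}$ sending $1$ to $\sigma_v$ induces the first arrow. Since $\sigma_v$ has infinite order in $\G$, the element $1-\sigma_v$ is not a zero divisor. So the cone has a single cohomology module $Y$, in degree $-1$, and there is an exact sequence
\[
0\to X_S\to Y\to\Lambda(\G)/\Lambda(\G)(1-\sigma_v)\to\ZZ_p\to0 .
\]
The bound on the Tor-amplitude shows that $Y$ has projective dimension at most one. By Theorem~\ref{thm:MC}, $[Y]=\partial(\zeta_S\cdot[1-\sigma_v])$. In particular $[Y]$ vanishes in $K_0(\Lambda(\G))$, so $Y$ is the cokernel of an injective square matrix $\alpha$. By the localisation sequence, $[\alpha]$ differs from $\zeta_S\cdot[1-\sigma_v]$ by the class of a matrix invertible over $\Lambda(\G)$. After enlarging $n$, we absorb this matrix into $\alpha$. Under the $\mu=0$ hypothesis, $Y$ is finitely generated over $\ZZ_p$, so $Y_{(p)}=0$.
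\end{proof}

\subsection{Specialisation in characteristic $p$}
Let $\LL/F$ be an abelian admissible extension with group $\U$. Then $\Phi_S^T\in\Lambda(\U)$ by Lemma~\ref{lem:matrix}. Let $k$ be a coefficient field and $\phi\colon\U\to k^\times$ a continuous character. Let $B$ be a finite-dimensional commutative local $k$-algebra with maximal ideal $\mm_B$ and residue field $k$. A continuous lifting $\tilde\phi\colon\U\to B^\times$ of $\phi$ extends to a ring homomorphism $\Lambda(\U)\to B$.

\begin{lemma}\label{lem:special}
Suppose that $\phi(\sigma_v)\ne1$ for all $v\in T$, and let $r=\dim_kH^1(G_{F,S},k(\phi))$. There is a matrix $X\in M_r(\mm_B)$ with the following properties.
\begin{enumerate}
\item For finitely generated $B$-modules $W$, the complex $\RG(G_{F,S},W(\tilde\phi))$ is functorially isomorphic to $[W^r\xrightarrow{X}W^r]$, placed in degrees $1,2$.
\item We have $\tilde\phi(\Phi_S^T)\in B^\times\cdot\det X$.
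\end{enumerate}
In particular, $\dim_kH^2(G_{F,S},k(\phi))=r$, and $\phi(\Phi_S^T)=0$ if and only if $r>0$.
\end{lemma}

\begin{proof}
By adjunction, $\RG(G_{F,S},W(\tilde\phi))=\mathrm R\!\Hom_{\Lambda(\U)}(C_S,W)$. Apply Lemma~\ref{lem:matrix} to some $v\in T$. All smoothing factors become units in $B$. So (i) and (ii) hold with $n$ in place of $r$ and the transpose of $\tilde\phi(\alpha)$ in place of $X$. Since $B$ is local, row and column operations split this matrix into an identity block and a block $X$ with entries in $\mm_B$. Taking $W=k$ shows that $X$ has size $r$.
\end{proof}

The main example is $\LL=F_\infty$, with $\Gamma_F=\Gal(F_\infty/F)$, the field $k=\Frac\FF_p\llbracket\Gamma_F\rrbracket\simeq\FF_p((t))$, and the tautological character $\kappa\colon\Gamma_F\to k^\times$. Since $k\otimes^{\mathbf L}_{\Lambda(\Gamma_F)}\ZZ_p=0$, we have
\begin{equation}\label{eq:rank}
r(F):=\dim_kH^1(G_{F,S},k(\kappa))=\operatorname{rank}_{\FF_p\llbracket\Gamma_F\rrbracket}(X_S/pX_S).
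\end{equation}
Thus $r(F)=0$ if and only if $F_\infty$ satisfies the $\mu=0$ hypothesis. Replacing $F$ by the $n$th layer of $F_\infty/F$ multiplies $r(F)$ by $p^n$.

\section{The Deligne--Ribet measure as a generic determinant}\label{sec:generic}

We keep the abelian admissible extension $\LL/F$, the set $S$ and the character $\phi$. Put
\[
V=k(\phi),\qquad V^*=k(\phi^{-1}\omega),\qquad r=\dim_kH^1(G_{F,S},V).
\]
Complex conjugations act as $+1$ on $V$ and as $-1$ on $V^*$.

\begin{definition}
A finite place $v$ of $F$ is \emph{silent} for $\phi$ if $\phi$ and $\omega$ differ on its decomposition group, that is, if $H^0(F_v,V^*)=0$. A set of places is silent if all its finite members are.
\end{definition}

Adding a silent place $v$ to $S$ does not change $H^*(G_{F,S},V)$. Indeed, by the Gysin sequence, the cone of inflation is a shift of the cohomology of the residue field at $v$ with coefficients in $k(\phi\omega^{-1})$, and this cohomology vanishes.

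In this section we assume that
\begin{equation}\label{eq:hyp}
\text{$S$ is silent, and $\phi$ is nontrivial over every finite $p$-extension of $F(\mu_p)$.}
\end{equation}
For $\phi=\kappa$ this always holds and every finite place is silent, because $\kappa$ has infinite order on every decomposition group at a finite place.

\begin{proposition}\label{prop:cup}
Let $N\ge1$. There are distinct silent places $q_1,\ldots,q_{r^2}$ outside $S$ and characters $\psi_\nu\colon G_F\to\ZZ/p^N$ with the following properties.
\begin{enumerate}
\item The character $\psi_\nu$ is unramified outside $q_\nu$, and it is surjective on the inertia group at $q_\nu$.
\item For every finite silent set $\Sigma\supseteq S\cup\{q_1,\ldots,q_{r^2}\}$, the cup products with the $\psi_\nu$ form a basis of $\Hom_k(H^1(G_{F,\Sigma},V),H^2(G_{F,\Sigma},V))$.
\end{enumerate}
\end{proposition}

\begin{proof}
Statement (ii) does not depend on $\Sigma$, so we may first enlarge $S$ by silent places. By \eqref{eq:hyp}, every element of the Galois group of the Hilbert $p$-class field of $F$ lifts to some $\sigma\in G_F$ with $\omega(\sigma)=1$ and $\phi(\sigma)\ne1$. By Chebotarev's theorem, silent places therefore generate $\Cl(F)/p$. We may thus assume that the $S$-class group of $F$ has order prime to $p$. Write $G=G_{F,S}$.

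\emph{Step 1: cochains.} Choose cocycles $c_1,\ldots,c_r$ giving a basis of $H^1(G,V)$. Poitou--Tate duality \cite[Chapter~5]{Nek} gives a perfect pairing
\begin{equation}\label{eq:PT}
H^1_c(G,V^*)\times H^2(G,V)\to H^3_c(G,k(\omega))\simeq k .
\end{equation}
Here compact supports are taken at the finite places of $S$; the infinite places play no role as $p$ is odd. Since $S$ is silent, $H^1_c(G,V^*)$ is the subspace of $H^1(G,V^*)$ of classes that are locally trivial at $S$. It has dimension $r$ by Lemma~\ref{lem:special}. Choose cocycles $c_1^*,\ldots,c_r^*$ giving a basis.

The class of $c_j^*\cup c_i$ in $H^2(G,k(\omega))=H^2(G,\mu_p)\otimes k$ is locally trivial at $S$. By the assumption on the $S$-class group, it is zero. Choose continuous $1$-cochains $b_{ij}$ with $db_{ij}=c_j^*\cup c_i$, so that
\begin{equation}\label{eq:b}
b_{ij}(gh)=b_{ij}(g)+\omega(g)b_{ij}(h)-\phi(g)c_j^*(g)c_i(h).
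\end{equation}

Let $F'$ be obtained from $F(\mu_{p^N})$ by adjoining the $p^N$th roots of all $x\in F^\times$ whose valuations outside $S$ are divisible by $p^N$. This is a finite abelian $p$-extension of $F(\mu_{p^N})$, Galois over $F$ and unramified outside $S$. The set
\[
\Omega=\{\sigma\in G:\ \sigma|_{F'}=1,\ \phi(\sigma)\ne1\}
\]
is open, and it is nonempty by \eqref{eq:hyp}. Define a continuous map $\beta\colon\Omega\to M_r(k)$ by
\[
\beta_{ij}(\sigma)=\frac{c_j^*(\sigma)\,c_i(\sigma)}{\phi(\sigma)^{-1}-1}-b_{ij}(\sigma).
\]

\emph{Step 2: the values of $\beta$ span $M_r(k)$.} Let $G_1$ be the subgroup of $\ker\phi$ fixing $\mu_{p^N}$. The $2r$ cocycles $c_i,c_j^*$ restrict to homomorphisms $G_1\to k$, and we claim that these are linearly independent over $k$. Conjugating a linear relation by a complex conjugation separates it into a relation among the $c_i$ and one among the $c_j^*$. The group $G/G_1$ is abelian and acts on $V$ and $V^*$ through nontrivial characters, so its cohomology with these coefficients vanishes. Hence restriction to $G_1$ is injective on $H^1(G,V)$ and on $H^1(G,V^*)$, which proves the claim. Equivalently, the vectors $(c_i(g),c_j^*(g))_{i,j}$ with $g\in G_1$ span $k^{2r}$.

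Let $g,h\in G_1$ and $z=ghg^{-1}h^{-1}$. Then $z\in G_1$ acts trivially on $F'$, and $c_i(z)=c_j^*(z)=0$. By \eqref{eq:b}, $b_{ij}(z\tau)=b_{ij}(z)+b_{ij}(\tau)$ for all $\tau\in G$. Taking $\tau=hg$ gives $b_{ij}(z)=b_{ij}(gh)-b_{ij}(hg)$. For $\sigma\in\Omega$ we therefore have $z\sigma\in\Omega$ and
\[
\beta_{ij}(z\sigma)-\beta_{ij}(\sigma)=-b_{ij}(z)=c_j^*(g)c_i(h)-c_j^*(h)c_i(g).
\]
The right-hand side is bilinear in the vectors attached to $g$ and $h$. So the span of $\beta(\Omega)$ contains the matrix $(x_j^*y_i-y_j^*x_i)_{i,j}$ for all $(x,x^*),(y,y^*)\in k^{2r}$. These matrices span $M_r(k)$.

\emph{Step 3: the characters.} Frobenius elements at places outside any given finite set are dense in $G$. Since $\beta$ is continuous, there are distinct places $q_\nu\notin S$ with Frobenius elements $\sigma_\nu\in\Omega$ such that the $r^2$ matrices $\beta(\sigma_\nu)$ form a basis of $M_r(k)$. These places are silent, because $\omega(\sigma_\nu)=1\ne\phi(\sigma_\nu)$.

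Fix $q=q_\nu$, and let $U_v$ denote the local units at $v$. Let $A$ be the quotient of the id\`ele class group of $F$ by its $p^N$th powers, by $F_v^\times$ for $v\in S$, and by $U_v$ for $v\notin S\cup\{q\}$. The kernel of $U_q/U_q^{p^N}\to A$ comes from elements of $F^\times$ whose valuations outside $S$ are divisible by $p^N$. As $q$ splits completely in $F'$, this kernel is trivial and $U_q/U_q^{p^N}\simeq\ZZ/p^N$. Since $A$ is killed by $p^N$, the last isomorphism extends to a homomorphism $A\to\ZZ/p^N$. By class field theory this defines $\psi_\nu$. It satisfies (i), and it is trivial on the decomposition groups at $S$.

\emph{Step 4: the cup products.} Let $\Sigma=S\cup\{q_1,\ldots,q_{r^2}\}$. For each finite $v\in\Sigma$ there is a unique $t_{j,v}\in V^*$ with $dt_{j,v}=c_j^*$ on the decomposition group at $v$. At $q_\nu$ it is
\[
t_{j,q_\nu}=c_j^*(\sigma_\nu)/(\phi(\sigma_\nu)^{-1}-1).
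\]
A compactly supported cochain is a pair $(x,(t_v)_v)$ consisting of a global cochain and local cochains of degree one less. The differential is $(x,t)\mapsto(dx,\operatorname{res}x-dt)$. Thus $(c_j^*,(t_{j,v})_v)$ is a cocycle. Its product with $c_i\cup\psi_\nu$ differs by the coboundary of $(b_{ij}\cup\psi_\nu,0)$ from
\[
\bigl(0,\ (z_{ij,v}\cup\psi_\nu)_v\bigr),\qquad\text{where } z_{ij,v}=t_{j,v}\cup c_i-b_{ij}.
\]
Each $z_{ij,v}$ is a local $1$-cocycle with values in $k(\omega)$, unramified if $v\notin S$. Up to a universal sign, the pairing \eqref{eq:PT} for $\Sigma$ is therefore given by
\[
\langle c_j^*,\,c_i\cup\psi_\nu\rangle=\sum_{v\in\Sigma}\inv_v(z_{ij,v}\cup\psi_\nu).
\]
The terms at $v\in S$ vanish because $\psi_\nu$ is trivial there. The terms at $q_{\nu'}\ne q_\nu$ vanish because both factors are unramified. At $q_\nu$, the reduction of $\psi_\nu$ modulo $p$ is ramified. By local duality, this term is $u_\nu z_{ij,q_\nu}(\sigma_\nu)=u_\nu\beta_{ij}(\sigma_\nu)$, with $u_\nu\in\FF_p^\times$ independent of $i$ and $j$. The cup products with the $\psi_\nu$ are thus linearly independent, and (ii) follows by counting dimensions.
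\end{proof}

\begin{theorem}\label{thm:generic}
Assume \eqref{eq:hyp} and $r\ge1$, and let $N\ge2$. Let $(x_{ij})$ be the generic $r\times r$ matrix, and put $R_N=k[[x_{ij}]]/\mm^N$. There is a finite abelian $p$-extension $M_0/F$, ramified only at silent places, with the following property. Let $\Sigma\supseteq S$ be a finite silent set containing the places ramified in $M_0/F$. Let $T$ be disjoint from $\Sigma$, with $\phi(\sigma_v)\ne1$ for $v\in T$. Then $\phi$ has a continuous lifting $\tilde\phi\colon\Gal(M_0\LL/F)\to R_N^\times$ such that
\[
\tilde\phi\bigl(\Phi_\Sigma^T(M_0\LL/F)\bigr)\in R_N^\times\cdot\det(x_{ij}).
\]
\end{theorem}

\begin{proof}
Let $M_0$ be cut out by the characters $\psi_\nu$ of Proposition~\ref{prop:cup}. Put
\[
B=k[[y_1,\ldots,y_{r^2}]]/(y_1,\ldots,y_{r^2})^N,\qquad
\tilde\phi=\phi\cdot\prod_\nu(1+y_\nu)^{\psi_\nu}.
\]
This is well defined because $(1+y_\nu)^{p^N}=1$ in $B$. Let $X\in M_r(\mm_B)$ be given by Lemma~\ref{lem:special}, and write $X\equiv\sum_\nu y_\nu X_\nu$ modulo $\mm_B^2$, with $X_\nu\in M_r(k)$.

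Consider the quotient $W=k[y_\nu]/(y_\nu^2)$ of $B$. By Lemma~\ref{lem:special}(i), $X_\nu$ is the connecting map $H^1(G_{F,\Sigma},V)\to H^2(G_{F,\Sigma},V)$ of the sequence $0\to V\to W(\tilde\phi)\to V\to0$. Up to sign, this is the cup product with $\psi_\nu$. So the $X_\nu$ form a basis of $M_r(k)$. Equivalently, the entries of $X$ form a basis of $\mm_B/\mm_B^2$. Sending the $x_{ij}$ to these entries defines a surjection $R_N\to B$, which is an isomorphism as the dimensions agree. Now apply Lemma~\ref{lem:special}(ii).
\end{proof}

\section{An obstruction to dimension reduction}\label{sec:obstruction}

Let $F/K$ be a finite Galois extension of totally real fields with group $\Delta$, such that $F\cap K_\infty=K$. Let $\LL/K$ be an abelian admissible extension. Let $\phi\colon\Gal(\LL/K)\to k^\times$ be a continuous character, where $k$ is $\FF_p$ or $\FF_p((t))$. Let $S$ consist of the infinite places and the places ramified in $F\LL/K$.

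Fix a finite field $\FF$ containing the values of all characters $\Delta\to\overline\FF_p^\times$, and put $k'=\FF\otimes_{\FF_p}k$. Call such a character $\chi$ \emph{irregular} if $H^1(G_{K,S},k'(\chi\phi))\ne0$. This notion is unaffected by enlarging $\FF$.

\begin{theorem}\label{thm:obstruction}
Let $m\ge1$, and assume the following.
\begin{enumerate}
\item Condition \eqref{eq:hyp} holds for $\phi$ and $S$ over $F$.
\item The dimension $r$ of $H^1(G_{F,S},k(\phi))$ exceeds $m[F:K]$.
\item The number of irregular characters of $\Delta$ is different from one.
\end{enumerate}
Then there is a finite abelian $p$-extension $M/F$, Galois over $K$ and ramified only at silent places of $F$, such that $\MM=M\LL$ and $\G=\Gal(\MM/K)$ satisfy
\[
\Phi_\Sigma^T(\MM/K)\notin\nr(M_m(\Lambda^\OO(\G)))
\]
for all $\OO$, all $\Sigma$ that are silent over $F$, and all $T$ with $\phi(\sigma_w)\ne1$ for every place $w$ of $F$ above $T$.
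\end{theorem}

\begin{proof}
Put $s=m[F:K]$, and choose $N$ for the pair $r>s$ by Proposition~\ref{prop:rigid}. Let $M_0/F$ be given by Theorem~\ref{thm:generic}, applied to $F\LL/F$, and let $M$ be its Galois closure over $K$. Then $M/F$ is an abelian $p$-extension. It is ramified only at silent places, since $\phi$ and $\omega$ are defined over $K$ and silence is therefore preserved by $\Delta$. The extension $\MM/K$ is admissible, and $\U=\Gal(\MM/F)$ is abelian.

Suppose that $a\in M_m(\Lambda^\OO(\G))$ has reduced norm $\Phi_\Sigma^T(\MM/K)$. After enlarging $\OO$ and $\FF$, we may assume that $\OO$ has residue field $\FF$. The lifting in Theorem~\ref{thm:generic} induces a ring homomorphism
\[
\tilde\phi\colon\Lambda^\OO(\U)\to k'[[x_{ij}]]/\mm^N .
\]
Let $Z$ be the image under $\tilde\phi$ of the $s\times s$ matrix of right multiplication by $a$ on $\Lambda^\OO(\G)^m$. By Lemma~\ref{lem:functorial} and Theorem~\ref{thm:generic}, $\det Z$ is a unit multiple of $\det(x_{ij})$. By Proposition~\ref{prop:rigid}, the reduction $\overline Z$ of $Z$ modulo $\mm$ has a one-dimensional cokernel.

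The ring homomorphism $\Lambda^\OO(\G)\to k'[\Delta]$ given by $g\mapsto\phi(g)\,g|_F$ identifies $k'\otimes_{\Lambda^\OO(\U)}\Lambda^\OO(\G)$ with $k'[\Delta]$. Under this identification, $\overline Z$ is right multiplication on $k'[\Delta]^m$ by the image of $a$. Its cokernel is thus a left $k'[\Delta]$-module, on which $\Delta$ acts through some character $\chi_0$. Taking $\chi$-coinvariants, we see that the matrix $(\chi\phi)(a)\in M_m(k')$ is singular if and only if $\chi=\chi_0$.

On the other hand, let $\MM'/K$ be the maximal abelian subextension of $\MM/K$. By Lemma~\ref{lem:functorial}(i),
\[
\det\bigl((\chi\phi)(a)\bigr)=(\chi\phi)\bigl(\Phi_\Sigma^T(\MM'/K)\bigr).
\]
The character $\chi\phi$ restricts to $\phi$ over $F$. So $\Sigma$ is silent for $\chi\phi$, and $(\chi\phi)(\sigma_v)\ne1$ for $v\in T$. By Lemma~\ref{lem:special}, the right-hand side vanishes if and only if $\chi$ is irregular. Hence $\chi_0$ is irregular and no other character is, contrary to (iii).
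\end{proof}

\section{Dimension reduction after smoothing}\label{sec:positive}

When $\mu=0$, dimension reduction is possible both over $\Lambda(\G)_{(p)}$ and over $\Lambda(\G)[1/p]$. We glue the two by an approximation whose denominators are absorbed by a smoothing factor.

\begin{theorem}\label{thm:positive}
Let $\LL/K$ be an admissible extension satisfying the $\mu=0$ hypothesis, and fix $S$. Suppose that one of the following holds:
\begin{enumerate}
\item $m=1$ and $\mu_{\#H}\subset\OO$;
\item $m=2$ and $\OO=\ZZ_p$;
\item $m=1$, $\OO=\ZZ_p$, and no simple component of $\Q(\G)$ is a noncommutative skew field.
\end{enumerate}
Then there is an open subgroup $\Gamma_1\subseteq\Gamma_0$ such that $\Phi_S^T\in\nr(M_m(\Lambda^\OO(\G)))$ whenever $T$ contains $m$ places $v$ with $\sigma_v\in\Gamma_1$.
\end{theorem}

\begin{proof}
By Chebotarev's theorem, some Frobenius element $\gamma_0$ generates $\Gamma_0$ topologically. Lemma~\ref{lem:matrix} gives a matrix $\alpha$ over $\Lambda(\G)$, invertible over $\Lambda(\G)_{(p)}$, with
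\[
\nr(\alpha)=\nr(1-\gamma_0)\,\Phi_S .
\]
For $0\le i<j$ put $\nu_{i,j}=(1-\gamma_0^{p^j})/(1-\gamma_0^{p^i})\in\Lambda_0$. These elements are units of $\Lambda_{0,(p)}$.

Give $\Frac\Lambda_0$, and every finite-dimensional vector space over it, the topology defined by the valuation at $p\Lambda_0$. We claim that for each $i$,
\begin{equation}\label{eq:dense}
\bigcup_{j>i}\nu_{i,j}^{-1}\Lambda_0[1/p]\quad\text{is dense in }\Frac\Lambda_0 .
\end{equation}
It suffices to approximate $f\in\Lambda_{0,(p)}$ modulo $p^e$. With $t=\gamma_0-1$ we have $\Lambda_{0,(p)}/p^e=(\ZZ/p^e)((t))$, so $t^df\in\Lambda_0+p^e\Lambda_{0,(p)}$ for some $d$. For large $j$, the element $\nu_{i,j}$ lies in the ideal $(p^e,t^d)$ of $\Lambda_0$. Then $\nu_{i,j}f\in\Lambda_0+p^e\Lambda_{0,(p)}$, and dividing by the unit $\nu_{i,j}$ proves the claim.

Put $\mathfrak A=M_m(\Lambda^\OO(\G))$ and $Q=M_m(\Q^\OO(\G))$. By Lemma~\ref{lem:orders},
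\[
Q\simeq\bigoplus_iM_{mn_i}(D_i),\qquad \mathfrak A[1/p]\simeq\bigoplus_iM_{mn_i}(\Omega_i[1/p]),
\]
and the class of $\alpha$ in $K_1(Q)$ is represented by some $y\in\mathfrak A[1/p]\cap Q^\times$. As $\mathfrak A_{(p)}$ is semilocal, it is also represented by some $x\in\mathfrak A_{(p)}^\times$. Thus $y^{-1}x$ has trivial Dieudonn\'e determinant in each component. In each of the three cases, every $i$ satisfies $mn_i\ge2$ or has $D_i$ commutative. Hence $y^{-1}x=e_1\cdots e_h$, where each $e_l$ is an elementary matrix in one component and the identity in the others.

Using \eqref{eq:dense}, choose successively $0=j_0<j_1<\dots<j_h=J$ and elementary matrices $e_l'\in\nu_{j_{l-1},j_l}^{-1}\mathfrak A[1/p]$ close to the $e_l$. Since $\mathfrak A_{(p)}$ is open in $Q$, we can make the approximations so good that $b=ye_1'\cdots e_h'$ lies in $\mathfrak A_{(p)}$. Then
\[
a=\nu_{0,J}\,b\in\mathfrak A_{(p)}\cap\mathfrak A[1/p]=\mathfrak A,
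\]
where the equality holds because $\mathfrak A$ is free over $\Lambda_0$. Elementary matrices have reduced norm $1$, so
\[
\nr(a)=\nr(\nu_{0,J})^m\nr(1-\gamma_0)\,\Phi_S .
\]
Let $\Gamma_1=\Gamma_0^{p^J}$. If $\sigma_v\in\Gamma_1$, then $1-\sigma_v$ is divisible by $\nu_{0,J}(1-\gamma_0)$ in $\Lambda_0$. For $T$ as in the statement, we therefore have $\Phi_S^T=\nr(a)\nr(\lambda)$ with $\lambda\in\Lambda(\G)$. Multiplying $a$ by the diagonal matrix with entries $\lambda,1,\ldots,1$ finishes the proof.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Integrality implies $\mu=0$}

\begin{theorem}\label{thm:converse}
Let $L/\QQ$ be a finite totally real Galois extension such that $L_\infty$ does not satisfy the $\mu=0$ hypothesis, and let $m\ge1$. For every sufficiently large $n$ there is an admissible extension $\MM/\QQ_n$, with $\MM/L_\infty$ a finite abelian $p$-extension, such that
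\[
\Phi_\Sigma^T(\MM/\QQ_n)\notin\nr\bigl(M_m(\Lambda^\OO(\Gal(\MM/\QQ_n)))\bigr)
\]
for all $\Sigma$, $T$ and $\OO$.
\end{theorem}

\begin{proof}
Take $n$ so large that $L\cap\QQ_\infty\subseteq\QQ_n$. We apply Theorem~\ref{thm:obstruction} with
\[
K=\QQ_n,\qquad F=L\QQ_n,\qquad \LL=\QQ_\infty,
\]
and with $\phi=\kappa$ the tautological character of $\Gamma_K=\Gamma_F$. Condition (i) holds, and the restrictions on $\Sigma$ and $T$ are empty, since $\kappa$ has infinite order on every decomposition group at a finite place.

The degree $[F:K]=[L_\infty:\QQ_\infty]$ is independent of $n$. By \eqref{eq:rank}, $r(F)$ is positive, and it is multiplied by $p$ when $n$ increases by one. So (ii) holds for large $n$.

For (iii), suppose that $\chi$ is the only irregular character of $\Delta$. Conjugation by $G_\QQ$ preserves $\Delta$, $S$ and $\kappa$. It therefore permutes the irregular characters, and so it fixes $\chi$. Hence the field $K_\chi$ cut out by $\chi$ is Galois over $\QQ$, and $\Gal(K_\chi/K)$ is central in $\Gal(K_\chi/\QQ)$. As $K/\QQ$ is cyclic, $K_\chi$ is abelian over $\QQ$. The degree $[K_\chi:K]$ is prime to $p$, so restriction embeds $H^1(G_{K,S},k'(\chi\kappa))$ in $H^1(G_{K_\chi,S},k'(\kappa))$. Thus $r(K_\chi)>0$. This contradicts the Ferrero--Washington theorem \cite{FW}, by which the abelian field $K_\chi(\mu_p)$ has $\mu=0$.
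\end{proof}

\begin{proof}[Proof of Theorem~A]
Statement (i) says that every admissible extension satisfies the $\mu=0$ hypothesis. It implies (ii) and (iii) by Theorem~\ref{thm:positive} and Chebotarev's theorem. Each of (ii) and (iii) implies (iv). If (i) fails, the hypothesis fails for $L_\infty$ for some totally real field $L$, and hence also for the Galois closure of $L$ over $\QQ$. Theorem~\ref{thm:converse} then shows that (iv) fails.
\end{proof}

\subsection{Abelian Sylow subgroups}

\begin{proof}[Proof of Theorem~B]
Choose primes $\ell_1\equiv1\pmod{4p}$ and $\ell_2\equiv1\pmod4$ with $\ell_2\ne p$ and $\bigl(\frac{\ell_2}{\ell_1}\bigr)=-1$. Let $\varepsilon_i\colon G_\QQ\to\FF_p^\times$ be the quadratic character of $\QQ(\sqrt{\ell_i})$. Let $P$ be a set of $m+1$ primes that split completely in $\QQ(\sqrt{\ell_1},\sqrt{\ell_2},\mu_p)$, and let $K/\QQ$ be cyclic of degree $p$ and ramified exactly at $P$. We apply Theorem~\ref{thm:obstruction} with
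\[
F=K(\sqrt{\ell_1}),\qquad\LL=K_\infty(\sqrt{\ell_2}),\qquad k=\FF_p,\qquad\phi=\varepsilon_2 .
\]
The set $S$ consists of the places above $S_0=\{p,\ell_1,\ell_2,\infty\}$.

We first check that $S$ is silent over $F$. Above $p$, the character $\omega$ is ramified and $\phi$ is not. Above $\ell_2$, the reverse holds. Above $\ell_1$, the character $\omega$ is trivial, while $\phi$ is not because the residue degree over $\QQ$ is odd. Moreover, $\phi$ has order $2$ over $F(\mu_p)$, since it is ramified above $\ell_2$. It therefore stays nontrivial over every $p$-extension of $F(\mu_p)$. This proves (i).

Let $\eta$ be $\varepsilon_2$ or $\varepsilon_1\varepsilon_2$. As $\eta\ne\omega$, Poitou--Tate duality shows that $H^2(G_{\QQ,S_0\cup P},\FF_p(\eta))$ surjects onto $\bigoplus_{q\in P}H^2(\QQ_q,\FF_p)\simeq\FF_p^{m+1}$. Since $\eta$ is even, the Euler characteristic formula gives
\[
\dim H^1(G_{\QQ,S_0\cup P},\FF_p(\eta))\ge m+1 .
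\]
Restriction to $K$ is injective on this space, because $\eta$ is nontrivial over $K$. The restricted classes are unramified above each $q\in P$. Indeed, the inertia group at $q$ has a unique quotient of order $p$, and $K/\QQ$ is totally ramified at $q$. Hence $\dim H^1(G_{K,S},\FF_p(\eta))\ge m+1$ for both choices of $\eta$. So both characters of $\Delta$ are irregular, and $r\ge2m+2$ by Shapiro's lemma. This proves (ii) and (iii).

The extension required in Theorem~B is the resulting $\MM/K$. The group $\Gal(\MM/K(\sqrt{\ell_1},\sqrt{\ell_2}))$ is an abelian Sylow $p$-subgroup of index $4$. Take $\Sigma$ to consist of the infinite places and those ramified in $\MM/K$; it is silent over $F$. Let $\mathcal T$ be the set of places outside $\Sigma$ that split in $K(\sqrt{\ell_1})$ and are inert in $K(\sqrt{\ell_2})$. It has density $1/4$, and $\phi(\sigma_w)=-1$ for every place $w$ of $F$ above it. Theorem~\ref{thm:obstruction} now gives the assertion.
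\end{proof}

\end{document}
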